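# A closed form for the net-baryon rapidity distribution of valence strings with gluons

Claude

*Autonomous unpublished manuscript*

## Abstract

Net-baryon distributions record how baryon number is moved from the beams to the central region of a collision. We obtain this distribution in closed form for valence strings that contain any number of gluons, with exact SU(3) colour and Schwinger fragmentation. The result depends only on the quark numbers and the summed quadratic and cubic Casimirs of the partons on either side of a given rapidity. It is derived with an error bound that is uniform in the parton configuration. Gluons give the distribution an inverse-square tail that carries no isospin and is proportional to the probability of finding the valence quarks in a colour decuplet. At mid-rapidity this term scales as $(dN/dy)/N^2$, where $N$ is the Casimir-weighted parton multiplicity. Asymptotic laws for the rapidity loss and the net-baryon energy fraction follow. An estimate from measured multiplicities gives a stopping exponent near 0.6, with no fitted slope.

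## I. Introduction

The baryon number brought into a hadronic or nuclear collision must reappear in the final state. Its distribution in rapidity therefore measures how strongly the incoming matter is slowed down. How much of it reaches mid-rapidity, and by what law does this amount fall with the centre-of-mass energy $\sqrt s$?

Alvarez-Muñiz *et al.* [1] described the data with two valence strings per nucleon pair, each broken once by the Schwinger mechanism. Their strings contain no gluons, and the scale $Q^2$ of the parton distributions is fitted at each energy. Measurements have since shown that baryon number reaches mid-rapidity more readily than valence charge [2]. Current descriptions of this excess use a junction term of assumed rapidity shape, or evaluate the colour algebra numerically.

In this paper the colour algebra of a valence string with arbitrarily many gluons is solved analytically. The model has three ingredients:

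- valence quarks and gluons at arbitrary rapidities;
- independent colours, subject to the whole system being a singlet;
- neutralisation of the colour field by the smallest number of Schwinger pairs.

The last two come from the colour rope model [3] and from Pratt's study of baryon transport in flux tubes [4]. What is new here is the solution, Eqs. (6) and (7), and the laws that follow from it. These are derived within the model, which is not itself derived from QCD. The comparisons with data are estimates, and no fit is made.

Section II recalls the data and the available calculations. The model is defined and solved in Section III. Section IV tests the solution against exact colour counting and works out its consequences. Section V concludes.

## II. Review of existing models and experimental data

In central Au-Au collisions at $\sqrt s=200$ GeV, BRAHMS found about 13 net baryons per unit rapidity at $y=0$, for $N_{part}=357$ participants [5]. Stopping is also quoted as a rapidity loss,

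$$\langle\delta y\rangle=y_p-\frac{2}{N_{part}}\int_0^{y_p}y\,\frac{dn^{B-\bar B}}{dy}\,dy, \tag{1}$$

with $y_p$ the beam rapidity. It is close to 2 at this energy and appears to level off between the SPS and RHIC [5].

From 7.7 to 200 GeV the mid-rapidity net-proton yield falls as $e^{-\alpha_By_p}$, with $\alpha_B=0.64\pm0.05$ [2]. STAR has also compared the net-baryon number with the net-charge difference $\Delta Q$ between Ru-Ru and Zr-Zr collisions. In central events $\mathcal R=(B/\Delta Q)(\Delta Z/A)=1.84\pm0.02\pm0.09\pm0.16$, whereas the simplest valence picture gives 1 [2].

Closed expressions are available for the stopping of valence quarks by a saturated gluon field [6,7]. The calculation of Ref. [7] gives $\alpha_B\simeq0.69$, with baryon number and charge carried by the same quarks. Junction exchange separates the two and gives an exponential tail governed by a Regge intercept [8]. Models of this type describe the isobar data [9,10]. In the most recent one, the junction cross section and rapidity slope are both adjusted to the data [10].

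A third approach obtains the transport from colour. Kopeliovich and Zakharov observed that baryon number can cross a large rapidity interval when the valence quarks are left in a decuplet [11]. Event generators sample such effects through colour reconnection and ropes [12].

The closest work to ours is Ref. [4]. It considers a tube with quarks at the ends and gluons in between, in a random singlet. It identifies the difference $p-q$ of the multiplet labels as the measure of transport, and the cubic Casimir as its source. It also finds that $\langle p-q\rangle$ saturates when many quarks are combined. To our knowledge no closed form for the transport along such a tube has been given.

For an unconstrained set of charges, the Gaussian distribution of multiplets and its cubic-Casimir correction were obtained by Jeon and Venugopalan [13]. We rederive that expansion, because the singlet constraint and control of the remainders are both needed here.

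## III. The model

A tube is a sequence of colour sources ordered in rapidity and drawn from a fixed finite list of types. Source $j$ has net quark number $k_j$. Its colour state is an invariant mixture of multiplets $R=(p,q)$ with probabilities $P_R$, and is not a pure singlet. We attach two further numbers to it:

$$v_j=\frac{\langle C_2\rangle}{4},\qquad \kappa_j=\frac{\langle(p-q)(2p+q+3)(p+2q+3)\rangle}{20}. \tag{2}$$

Here $C_2$ is the quadratic Casimir, and $\kappa_j$ is the cubic Casimir in units of that of a quark.

The triple $(k,v,\kappa)$ is $(\pm1,\frac13,\pm1)$ for a quark or antiquark, $(0,\frac34,0)$ for a gluon and $(2,\frac13,-1)$ for an antitriplet diquark. Three valence quarks with correlated colours can be treated as one source, with $\kappa=\frac{81}{10}P_{10}$. For independent colours $P_{10}=10/27$ and $\kappa=3$.

The state of the tube is the product of the source states, projected on the total singlet. The source rapidities are arbitrary. For the valence quarks they may be taken from parton distributions, as in Refs. [1,7].

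Cut the tube at rapidity $y$, with sources on both sides. Let $k_\pm$, $v_\pm$ and $\kappa_\pm$ be the sums over the sources above and below the cut. Let $K\ge1$ be the number of sources in the tube that are not gluons, and put

$$v=v_++v_-,\qquad \sigma^2=\frac{v_+v_-}{v}. \tag{3}$$

By Gauss's law, the field at $y$ is in the multiplet $(p,q)$ of the forward sources. Label it by integers $\lambda_1\ge\lambda_2\ge\lambda_3$ with differences $p$ and $q$ and sum $k_+$. A Schwinger pair created across the cut adds a quark or an antiquark to the forward side, and so changes one $\lambda_i$ by $\pm1$.

The field vanishes when $\lambda=(m,m,m)$, and the forward baryon number is then $m$. Reaching this state takes at least $\sum_i|\lambda_i-m|$ pairs. The minimum, $p+q$, is attained only for $m=\lambda_2$. The baryon number beyond $y$ is thus

$$B(y)=\lambda_2=\frac{k_+}{3}-\frac{p-q}{3}. \tag{4}$$

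The Casimirs at different cuts commute, so this defines $B$ at all rapidities at once. Baryon number is conserved in every event.

Let $\chi_R$ and $d_R$ be the character and dimension of $R$, and let $\phi_j=\sum_RP_R\chi_R/d_R$. Expand the product of the $\phi_j$ on each side as $\phi_\pm=\sum_Rw_\pm(R)\chi_R$. Before the projection, a side is in $R$ with probability $d_Rw_\pm(R)$. Independent multiplets $R$ and $\bar R$ form a singlet with probability $1/d_R^2$. The field at the cut therefore has the exact distribution

$$\mathrm{Prob}(R)=\frac{w_+(R)\,w_-(\bar R)}{\sum_{R'}w_+(R')\,w_-(\bar R')}. \tag{5}$$

Our main result is that, for every configuration of sources that admits a singlet,

$$\boxed{\langle B(y)\rangle=\frac{k_+}{3}-c\,\sigma^4\left(\frac{\kappa_+}{v_+^3}-\frac{\kappa_-}{v_-^3}\right)+O\!\left(\frac{K}{\sigma^4}\right),\qquad c=\frac{\sqrt3}{4\pi}.} \tag{6}$$

Moreover, the mean net-baryon number $\beta$ deposited at an interior gluon is

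$$\boxed{\beta=\frac{3c}{4}\left[\kappa_+\left(\frac1{v_+^2}-\frac1{v^2}\right)+\kappa_-\left(\frac1{v_-^2}-\frac1{v^2}\right)\right]+O\!\left(\frac{K}{\sigma^6}\right),} \tag{7}$$

where that gluon contributes $3/8$ to each of $v_\pm$. The constants in the error terms depend only on the list of source types. The rest of this section derives these two equations.

*Coordinates.* Represent $(p,q)$ by the point $x=(x_1,x_2,x_3)$ of the plane $\sum x_i=0$ with

$$a\equiv x_1-x_2=p+1,\qquad b\equiv x_2-x_3=q+1.$$

Then $B=k_+/3+x_2$. The allowed points have $a,b\ge1$ and $a-b\equiv k_+ \pmod 3$. Conjugation exchanges $a$ and $b$, which is $x\to-x$ up to a permutation.

Define $\Delta(x)=\prod_{i<j}(x_i-x_j)=ab(a+b)$ and $T(x)=\sum x_i^3$. In polar coordinates the allowed wedge is $|\psi|<\pi/6$, and

$$x_2=\sqrt{\tfrac23}\,r\sin\psi,\qquad \Delta=\frac{r^3\cos3\psi}{\sqrt2},\qquad T=-\frac{r^3\sin3\psi}{\sqrt6}. \tag{8}$$

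Hence $\Delta$ and $\Delta T\propto r^6\sin6\psi$ are harmonic polynomials of degrees 3 and 6.

*One side of the cut.* We drop the label $\pm$ in this step. Let $\theta_i$, with $\sum\theta_i=0$, be the eigenphases of a group element. Weyl's character formula gives

$$w(R)\propto\int_H d^2\theta\;\phi(\theta)D(\theta)\,e^{-ix\cdot\theta},\qquad D=\prod_{i<j}2i\sin\frac{\theta_i-\theta_j}{2}. \tag{9}$$

For allowed $x$ the integrand is periodic under the lattice of points that represent the centre of the group. We take $H$ to be the hexagonal cell of that lattice around the origin.

For a non-trivial multiplet, $|\chi_R|=d_R$ only on the centre. Each $|\phi_j|$ therefore has a single, non-degenerate global maximum on $H$. It follows that $|\phi|\le e^{-\gamma v\theta^2}$ on $H$ for some $\gamma>0$. A smooth radial cutoff to a small fixed neighbourhood of the origin then changes Eq. (9) by an amount exponentially small in $v$.

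In that neighbourhood $D=-i\Delta(\theta)[1+O(\theta^2)]$, with an even bracket, and

$$\ln\phi=-\frac v2\theta^2-\frac{i\kappa}{18}T(\theta)+L_e(\theta)+iL_o(\theta). \tag{10}$$

The quadratic and cubic terms are proportional to the two Casimirs. Their coefficients can be read from the quark, for which $\phi_j=\frac13\sum_i e^{i\theta_i}$. Since $\phi(-\theta)=\phi(\theta)^*$, the real remainder $L_e=O(v\theta^4)$ is even and $L_o$ is odd. The gluon character is real, so $L_o=O(K|\theta|^5)$.

Set $\theta=z/\sqrt v$ and Taylor-expand everything except the Gaussian. The leading even and odd parts of $\phi$ give

$$\Delta(z)\,e^{-z^2/2}\left[1-\frac{i\kappa\,T(z)}{18\,v^{3/2}}\right].$$

For a homogeneous harmonic polynomial $Y$ of degree $\ell$, the Fourier transform of $Y(z)e^{-z^2/2}$ is $2\pi(-i)^\ell Y(u)e^{-u^2/2}$ [14]. Up to the exponentially small term and a factor independent of $R$, we therefore have $w(R)=\Delta(x)\,h(x/\sqrt v)$ with

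$$h(u)=e^{-u^2/2}\left[1+\frac{\kappa\,T(u)}{18\,v^{3/2}}\right]+\frac{h_e(u)}{v}+\frac{K\,h_o(u)}{v^{5/2}}. \tag{11}$$

The function $h_e$ is even and $h_o$ is odd. Higher powers of $\kappa$ are included in them, because $|\kappa|=O(v)$.

Both functions and all their derivatives decrease faster than any power of $|u|$, uniformly in the configuration. Indeed, the Taylor remainders have this property by the Gaussian bound on $\phi$, and Fourier transformation preserves it. The transform is antisymmetric under permutations, so it vanishes on the three lines $\Delta=0$. It can thus be divided by $\Delta$ without losing the property, and the quotient is symmetric.

*The sum over multiplets.* Suppose $v_+\le v_-$, the other case being symmetric. Then $v_+/2\le\sigma^2\le v_+$. For bounded $\sigma$ the variable $x$ is bounded, and Eqs. (6) and (7) hold trivially. For large $\sigma$ the weight in Eq. (5) is proportional to

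$$G(x)=\sigma^{-6}\Delta(x)^2\,h_+\!\left(\frac{x}{\sqrt{v_+}}\right)h_-\!\left(\frac{-x}{\sqrt{v_-}}\right). \tag{12}$$

The neglected terms are smaller than any power of $1/\sigma$. This is because $w_+$ vanishes beyond a radius of order $v_+$, where $G$ is already negligible.

As a function of $x/\sigma$, $G$ is smooth and rapidly decreasing, with uniform bounds. It vanishes to second order on the walls $a=0$ and $b=0$, and to sixth order at the origin. Its odd part is $O(K/\sigma^3)$.

The mean of $x_2$ is much smaller than its spread $\sigma$, so the replacement of sums by integrals needs care. Write the triality condition as $\frac13\sum_{\omega^3=1}\omega^{a-b-k_+}$, and extend the sums to $a,b\ge0$. For $\omega\ne1$ use

$$(1-\omega)\sum_{a\ge0}\omega^af(a)=f(0)+\omega\sum_{a\ge0}\omega^a\,[f(a+1)-f(a)]$$

eight times in $a$, and likewise in $b$. Each difference supplies a factor $1/\sigma$, so the remaining sums are $O(\sigma^{-6})$ for both $G$ and $x_2G$. The terms with no sum left involve only points at a bounded distance from the origin, and are also $O(\sigma^{-6})$. By comparison, the $\omega=1$ sum of $G$ is of order $\sigma^2$.

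The $\omega=1$ sum is symmetric under $a\leftrightarrow b$. The even part of $G$ therefore drops out of $\sum x_2G$ exactly. We apply the Euler-Maclaurin formula in $a$ and in $b$ to what is left, and to $\sum G$. The summands and their first derivatives vanish on the walls, so the corrections are suppressed by $\sigma^{-4}$. Altogether,

$$\langle x_2\rangle=\frac{\int x_2\,G\,d^2x}{\int G\,d^2x}+O\!\left(\frac K{\sigma^6}\right), \tag{13}$$

where the integrals run over the wedge.

*The integral.* Insert Eq. (11) in Eq. (13), and let $\langle\cdot\rangle_0$ denote the average over the wedge with weight $\Delta^2e^{-r^2/2\sigma^2}$. Then

$$\langle x_2\rangle=\frac1{18}\left(\frac{\kappa_+}{v_+^3}-\frac{\kappa_-}{v_-^3}\right)\langle x_2T\rangle_0+O\!\left(\frac K{\sigma^4}\right). \tag{14}$$

By Eq. (8), $x_2T=-\frac13r^4\sin\psi\sin3\psi$. The radial weight $r^7e^{-r^2/2\sigma^2}$ gives $\langle r^4\rangle_0=80\sigma^4$. The angular weight $\cos^23\psi$ gives

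$$\langle\sin\psi\sin3\psi\rangle_0=\frac{3}{2\pi}\int_{-\pi/6}^{\pi/6}\sin\psi\,(\sin3\psi+\sin9\psi)\,d\psi=\frac3{2\pi}\left(\frac{\sqrt3}{8}-\frac{\sqrt3}{80}\right)=\frac{27\sqrt3}{160\pi}.$$

Thus $\langle x_2T\rangle_0=-9\sqrt3\,\sigma^4/(2\pi)$, and Eq. (14) becomes Eq. (6).

*A single gluon.* The quantity $\beta$ is the difference of $\langle B\rangle$ between two adjacent cuts. We must show that the error in Eq. (6) nearly cancels in this difference.

Carry the Taylor expansion one order further. Up to terms suppressed by $1/v$, the functions $h_e$ and $h_o$ become Gaussians times polynomials. The coefficients are polynomials in the ratios $n_\tau^\pm/v_\pm$, where $n_\tau^\pm$ counts the sources of type $\tau$ on each side. Each odd term also has one factor $n_\tau^\pm$ with $\tau$ not a gluon.

Put $t=v_+/v$, so that $\sigma^2/v_+=1-t$ and $\sigma^2/v_-=t$. The Gaussian integrals in Eq. (13) then give the error in Eq. (6) the form

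$$\sigma^{-4}\sum_{\pm}\ \sum_{\tau\ne\text{gluon}}n_\tau^\pm\,\Phi_\tau^\pm+O(K/\sigma^6),$$

where the $\Phi_\tau^\pm$ are fixed polynomials in $t$ and the ratios.

Moving one gluon across the cut changes these bounded arguments by $O(\sigma^{-2})$, and changes $\sigma^{-4}$ by $O(\sigma^{-6})$. The error therefore changes by $O(K/\sigma^6)$. The main term of $\langle x_2\rangle$ is

$$-\frac cv\left[\kappa_+\frac{(1-t)^2}{t}-\kappa_-\frac{t^2}{1-t}\right], \tag{15}$$

and the move increases $t$ by $3/(4v)$. Differentiating Eq. (15) gives Eq. (7) and completes the derivation.

## IV. Results

Equations (6) and (7) are asymptotic, so we first test them on very short tubes. Take three independent quarks at each end and $n$ gluons in between. Equation (5) can then be evaluated by hand from

$$\begin{aligned}
\mathbf3^3&=\mathbf1+2(\mathbf8)+\mathbf{10},\\
\mathbf3^3\otimes\mathbf8&=2(\mathbf1)+6(\mathbf8)+3(\mathbf{10})+2(\overline{\mathbf{10}})+3(\mathbf{27})+\mathbf{35},\\
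\mathbf3^3\otimes\mathbf8^2&=6(\mathbf1)+22(\mathbf8)+13(\mathbf{10})+11(\overline{\mathbf{10}})+18(\mathbf{27})\\
&\quad+8(\mathbf{35})+5(\overline{\mathbf{35}})+\mathbf{28}+4(\mathbf{64})+\mathbf{81},
\end{aligned} \tag{16}$$

and further products with the octet. Here $\mathbf{35}=(4,1)$, $\mathbf{28}=(6,0)$ and $\mathbf{81}=(5,2)$.

For $n=1$, for example, there are $2+12+2=16$ singlets. In two of them the forward quarks form a decuplet. Each end thus passes baryon number $1/8$ to the gluon on average. Table I shows that Eq. (7) is within 13% of the exact value in all cases with $n\le4$.

| $n$ | Position of the gluon | Exact $\beta$ | Eq. (7) |
|---|---|---|---|
| 1 | 1 | $1/4=0.250$ | 0.246 |
| 2 | 1 | $11/61=0.180$ | 0.182 |
| 3 | 1 | $22/131=0.168$ | 0.167 |
| 3 | 2 | $12/131=0.092$ | 0.103 |
| 4 | 1 | $201/1226=0.164$ | 0.163 |
| 4 | 2 | $89/1226=0.073$ | 0.081 |

*Table I. Mean net-baryon number deposited at a gluon. The other positions follow by symmetry.*

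For A-A collisions we follow the scaling of Ref. [1] and take one tube per pair of participants. Let $g(y)$ be the gluon density in a tube. In the region between the two sets of valence quarks, Eq. (7) gives

$$\frac{dn^{B-\bar B}}{dy}\simeq\frac{N_{part}}2\,\frac{3\sqrt3}{16\pi}\;g(y)\sum_\pm\kappa_\pm\left[\frac1{v_\pm(y)^2}-\frac1{v^2}\right]. \tag{17}$$

If the parton configuration fluctuates, the right-hand side is to be averaged over events. We neglect such fluctuations below.

In this region $\kappa_\pm=\frac{81}{10}P_{10}$, so the term is positive whenever a decuplet is present. For an intact diquark plus a quark at each end, $\phi_\pm$ are real and the transport vanishes exactly. It also vanishes in a tube without gluons, where Eq. (5) allows only a singlet or an octet at the centre. The mechanism is therefore absent from a model with valence strings alone.

In a long tube the $j$-th gluon from the end receives a net-baryon number $4c\kappa_+/(3j^2)$ for $1\ll j\ll n$. The tail is a power of the number of gluons passed, and has no characteristic stopping length.

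Now consider mid-rapidity in a symmetric collision. Let $v'$ be the amount of $v$ per unit rapidity at $y=0$, and let $\kappa=\kappa_++\kappa_-$. Allow also a density $k'$ of independent valence quarks there. For smooth densities, differentiating Eq. (15) at $t=1/2$ gives

$$\frac{2}{N_{part}}\frac{dn^{B-\bar B}}{dy}\bigg|_{y=0}\simeq\frac{k'}3\left(1-\frac{3c}v\right)+\frac{3\sqrt3}{4\pi}\,\frac{\kappa\,v'}{v^2}. \tag{18}$$

The piece $k'/3$ is the valence stopping computed in Refs. [6,7]. The other terms come from the colour field. The last one does not require any valence quark to be slowed down.

Pairs from the vacuum carry no mean isospin, so $\Delta Q$ comes from the valence quarks alone. If $u$ and $d$ valence quarks have the same rapidity shape and neutron skins are ignored,

$$\mathcal R\simeq1+\frac{3c}{v}\left(\frac{3\kappa\,v'}{k'\,v}-1\right). \tag{19}$$

This quantifies the separation of baryon number from charge anticipated in Ref. [4]. The ratio exceeds 1 when $k'/\kappa<3v'/v$. For independent valence colours this holds whenever the valence quarks are less concentrated at mid-rapidity than the partons as a whole.

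To estimate the energy dependence of the last term in Eq. (18), we add two assumptions. The first is that $\kappa$ does not depend on energy. The second is that each parton yields charged hadrons in a fixed proportion to its quadratic Casimir. The term then scales as $\rho/N_{ch}^2$, where $\rho$ and $N_{ch}$ are the central density and total multiplicity per participant pair. Its effective exponent between two energies is

$$\alpha_B=\frac{2\,\Delta\ln N_{ch}-\Delta\ln\rho}{\Delta y_p}. \tag{20}$$

We use pseudorapidity densities for $\rho$. In central Au-Au collisions, $(N_{ch},\rho)$ is roughly $(10,\,1.9)$ at 19.6 GeV and $(29,\,3.8)$ at 200 GeV [15]. Equation (20) gives $\alpha_B\approx0.6$, with an uncertainty of about 0.1 from these inputs. This is compatible with the measured $0.64\pm0.05$. The valence term has a similar slope [7], so the slope alone does not distinguish the two.

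For central Pb-Pb collisions at 5.02 TeV the inputs are about $(111,\,10.1)$ [16]. The term then falls by a factor 5.5 from 200 GeV, whereas a fixed exponent of 0.64 would give 7.9.

The size of the term is also plausible. With $\kappa=6$ and $v'/v\approx0.13$ it equals $0.32/v$ at 200 GeV. About ten gluons per nucleon pair would supply half of the BRAHMS yield, which is roughly the share suggested by $\mathcal R=1.84$.

We turn to the rapidity loss in a symmetric collision. Let $\zeta=y_p-y$, and let the valence quarks lie within a fixed distance of their beams. Integration by parts in Eq. (1) gives $\langle\delta y\rangle=\int_0^{y_p}(1-\langle B\rangle)\,d\zeta$. Beyond the valence quarks, Eqs. (6) and (15) give

$$1-\langle B\rangle=\frac{c\,\kappa_+}{v_+(\zeta)}+O\!\left(\frac1v\right)+O\!\left(\frac1{v_+^2}\right). \tag{21}$$

For a flat gluon plateau of fixed height $g$, we have $v_+=\frac34g\zeta+O(1)$. Both error terms then integrate to $O(1)$, and

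$$\langle\delta y\rangle=\frac{\kappa_+}{\sqrt3\,\pi g}\,\ln y_p+O(1). \tag{22}$$

Suppose instead that the sources sit at energy-independent values of $\zeta$, with $\int^\infty d\zeta/v_+$ finite. An example is a gluon density that rises linearly away from the beam. As $v_-\to\infty$, Eq. (11) gives $w_-(\bar R)\propto\Delta(x)=2d_R$. Equation (5) then tends to $d_Rw_+(R)$ at each fixed $\zeta$.

Equation (21) bounds the integrand by a constant times $1/v_+$. By dominated convergence, $\langle\delta y\rangle$ tends to a finite limit. The levelling off seen by BRAHMS is thus compatible with long-range baryon transport.

The same limit fixes the asymptotic energy fraction $f_E$ of the net-baryon. For baryons of transverse mass $m_T$ and nucleon mass $m_N$,

$$f_E=\frac{m_T}{m_N}\sum_{y_j>0}\beta_j\,\frac{\cosh y_j}{\cosh y_p},$$

where $\beta_j$ is the mean baryon number deposited at source $j$. Equation (7) gives $\beta_j=O(j^{-2})$ uniformly in the energy, so the limit can be taken term by term.

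Let three independent valence quarks be the leading sources. From $\mathbf3\otimes\mathbf3=\bar{\mathbf3}+\mathbf6$ and Eq. (16), the limiting values of $\langle B\rangle$ after successive sources are $0,\frac13,\frac{17}{27},\frac{19}{24},\frac{733}{864},\dots$ Hence

$$f_E\to\frac{m_T}{m_N}\left(\frac13e^{-\zeta_2}+\frac8{27}e^{-\zeta_3}+\frac{35}{216}e^{-\zeta_4}+\frac{49}{864}e^{-\zeta_5}+\cdots\right). \tag{23}$$

However long the tube becomes, $17/27$ of the baryon number stays at the valence rapidities. The numerical value of $f_E$ also depends on how the leading hadrons share momentum, which the model does not describe.

Finally, we examine two of the assumptions. The first is that tubes do not merge. The transport term (15) is unchanged when the numbers of all sources are multiplied by a common factor. To leading order, a rope made of many nucleon pairs therefore moves as much baryon number as a single pair. If tubes merge, $N_{part}/2$ in Eq. (17) becomes the number of ropes.

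In particular, for $k$ independent quarks followed by a very long tube, Eq. (6) gives

$$\langle p-q\rangle=\frac{9\sqrt3}{4\pi}+O(1/k). \tag{24}$$

This proves the saturation found in Ref. [4] and fixes its value at about 1.24.

The second assumption is the fragmentation rule. Suppose that the mean of $B-k_+/3$ in a given multiplet is some other function $F(x)$ in place of $x_2$. Let $F$ be continuous, homogeneous of degree one and odd under conjugation. In the central region $k_+\equiv0\pmod 3$, so the lattice is symmetric and the even part of $G$ again cancels exactly. The odd part gives a convergent Riemann sum.

The leading term of Eq. (6) is then unchanged, except that $c$ becomes $-\langle FT\rangle_0/(18\sigma^4)$. The cumulative profile is thus fixed by colour alone, and the fragmentation rule sets only its normalisation.

## V. Summary and conclusions

The net-baryon distribution of valence strings with an arbitrary number of gluons was obtained in closed form, with exact SU(3) colour and a uniform error bound. The formula agrees with exact colour counting to within 13% for tubes with only one to four gluons.

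Gluons transport baryon number over long distances when the valence quarks have a decuplet component. This contribution carries no isospin and falls as the inverse square of the number of gluons passed. Its shape and energy dependence follow from the parton multiplicity, so neither a fitted momentum scale nor a junction intercept enters it. The rapidity loss grows logarithmically with the beam rapidity for a flat gluon plateau. It saturates when the gluon density rises linearly away from the beam.

Simple estimates are compatible with the stopping exponent and the baryon excess measured at RHIC. A fit to full rapidity distributions, which needs realistic valence spectra and hadronisation, has not been attempted.
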